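\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\W}{\mathbf W}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\V}{\mathbf V}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\stp}{\stackrel{\P}{\to}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
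\DeclareMathOperator{\diag}{diag}

\title{The localization length of the eigenvectors of high-dimensional\\ sample covariance matrices with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample covariance matrix of $n$ observations from a $p$-dimensional stochastic volatility model whose noise has tail index $\alpha\in(1,2)\cup(2,4)$. Its first few eigenvectors are known to be close to canonical basis vectors. We show that a typical eigenvector of rank about $k$ is spread evenly, up to factors $n^{o(1)}$, over an explicit number $K$ of coordinates. For $\alpha<2$ this holds at all ranks, with $K=1\vee(k^{\alpha+1}/(np))^{1/(\alpha-1)}$. For $\alpha>2$ it holds in the bulk and at all ranks polynomially separated from the Mar\v cenko--Pastur part of the spectrum. Thus a whole phase of fractal eigenvectors lies between the localized and the delocalized ones, even for iid data. The method also determines the fractal dimensions of the eigenvectors in the spectral tail of L\'evy matrices and in the L\'evy--Rosenzweig--Porter model, where the physics literature contains conflicting predictions. The main tools are a bound for eigenvectors in terms of eigenvalue spacings and a spectral averaging inequality for a single off-diagonal entry.
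\end{abstract}

\section{The stochastic volatility model}

Principal component analysis is routinely applied to large panels of financial returns, although such data often have infinite fourth moment. To understand the consequences, Heiny and Mikosch \cite{HM19} considered the $p\times n$ data matrix $\X$ with entries
\begin{equation}\label{model}
X_{it}=\sigma_{it}Z_{it},\qquad i=1,\dots,p,\quad t=1,\dots,n .
\end{equation}
Here $(Z_{it})$ is an iid field, regularly varying with index $\alpha<4$, and $(\sigma_{it})$ is an independent, strictly stationary volatility field. They proved that the sample covariance matrix $\bS=\X\X'$ can be replaced by its diagonal on the scale of the largest eigenvalue. Under further conditions on the volatility, the largest eigenvalues then have a Poisson limit, and each eigenvector of fixed rank is close to a canonical basis vector. For iid entries see \cite{So,ABP,HM17}.

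In other words, each of the first principal components is a single asset. How many assets enter the $k$th one when $k$ grows with $n$? An approximation on the scale of the largest eigenvalue cannot answer this question, which is the subject of the present paper.

More is known for symmetric matrices with iid heavy-tailed entries (L\'evy matrices), but the same gap occurs there. For $\alpha\in(1,2)$ the extreme eigenvectors are localized \cite{BP}, and the bulk eigenvectors are delocalized \cite{BG,ALY}; for $\alpha<1$ see \cite{ABL}. Monthus \cite{Mo16} asked whether the delocalized states, which reach far into the tail of the spectrum, are ergodic or multifractal. Eigenvectors which occupy a fractional power of the dimension were found in the Rosenzweig--Porter model in \cite{KKCA}, and established rigorously for light-tailed entries in \cite{vSW,Be,CEH}. For heavy-tailed entries we know only of the non-rigorous and mutually inconsistent predictions in \cite{Mo17,BT,KK}.

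Throughout, $p=p_n\to\infty$ and $p\le n$. We impose the following conditions on \eqref{model}.
\begin{itemize}
\item[$(Z)$] $Z$ has a symmetric density which is regularly varying with index $-\alpha-1$ for some $\alpha\in(1,2)\cup(2,4)$.
\item[$(\sigma)$] $M^{-1}\le\sigma\le M$ a.s.\ for a constant $M$. If $\alpha>2$, we also require
\[
n^{-2/\alpha-\eps}\max_{i\le p}\Big|\sum_{t=1}^n(\sigma_{it}^2-\E[\sigma^2])\Big|\stp0\qquad\text{for every }\eps>0 .
\]
\end{itemize}
Student and symmetric stable noise satisfy $(Z)$. For $\alpha<2$ the dependence in the volatility field is arbitrary. For $\alpha>2$ geometric strong mixing of the rows is more than enough, because $2/\alpha>1/2$. The iid case is $\sigma=1$.

Section~\ref{sec:main} contains the results for $\bS$. In Section~\ref{sec:related} we turn to L\'evy and Rosenzweig--Porter matrices. The proofs occupy Sections~\ref{sec:spacing}--\ref{sec:rp}.

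\subsection*{Some basic notation}

\subsubsection*{Matrices}
A symmetric matrix has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $\bv_l=(v_l(i))_i$. Unless stated otherwise, these refer to $\bS$. Singular values are denoted by $s_1\ge s_2\ge\cdots$. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_q$ for the $\ell^q$-norm. The \emph{linearization} of $\X$ is $\left(\begin{smallmatrix}0&\X\\ \X'&0\end{smallmatrix}\right)$. Its positive eigenvalues are the $s_l(\X)$, and the first $p$ coordinates of the corresponding eigenvectors are $\bv_l/\sqrt2$.

\subsubsection*{Orders of magnitude}
We write $U\prec V$ if $\P(U>n^\eps V)\to0$ for every $\eps>0$, and $U\approx V$ if $U\prec V\prec U$. If such a relation contains a row or column index, the inequality is required for all its values simultaneously. ``Whp'' means with probability tending to one. The positive constants $c,C$ may change from line to line.

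\subsubsection*{Localization length}
A random unit vector $\bv$ has \emph{localization length} $K=K_n$ if
\begin{equation}\label{loclen}
\|\bv\|_\infty^2\prec K^{-1}\qquad\text{and}\qquad\sum_i\min\big(v(i)^2,\,n^{-\eps}K^{-1}\big)\stp0\quad\text{for every }\eps>0 .
\end{equation}
By the first relation, any $n^{-\eps}K$ coordinates carry a vanishing part of $\|\bv\|^2$. By the second, the $n^\eps K$ largest coordinates carry all but a vanishing part. H\"older's inequality then gives
\begin{equation}\label{norms}
\|\bv\|_q\approx K^{1/q-1/2}
\end{equation}
for all $q\in[2,\infty]$. In the language of physics, all fractal dimensions of order at least one coincide, so $\bv$ is not multifractal.

\section{Results for the stochastic volatility model}\label{sec:main}

Let $k=k_n\ge1$ be integers with $2k-1\le p$. We choose the rank $J$ uniformly from $\{k,\dots,2k-1\}$, independently of $\X$. A statement about $\bv_J$ which holds whp therefore concerns all but a vanishing fraction of the eigenvectors in this block. Put $\alpha_*=\min(\alpha,2)$ and
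\begin{equation}\label{defK}
a=\max\Big\{\Big(\frac{np}k\Big)^{1/\alpha},(np)^{1/4}\Big\},\qquad
\Delta=\frac{a^2}{k\sqrt{n+a^2}},\qquad
K=\max\big\{1,\Delta^{-\alpha_*/(\alpha_*-1)}\big\}.
\end{equation}

\begin{theorem}[Localization length]\label{thm:main}
Consider the model \eqref{model} under $(Z)$ and $(\sigma)$.
\begin{enumerate}
\item[(1)] We have $\|\bv_J\|_\infty^2\prec K^{-1}$.
\item[(2)] If $\alpha\in(1,2)$, then $\bv_J$ has localization length
\[
K\approx\max\Big\{1,\Big(\frac{k^{\alpha+1}}{np}\Big)^{1/(\alpha-1)}\Big\},
\]
and \eqref{norms} holds for all $q\in[\alpha,\infty]$.
\item[(3)] If $\alpha\in(2,4)$ and $k\le n^{-\delta_0}(np)^{1-\alpha/4}$ for some $\delta_0>0$, then $\bv_J$ has localization length
\[
K=\max\Big\{1,\ k^2\,\frac{n+(np/k)^{2/\alpha}}{(np/k)^{4/\alpha}}\Big\}.
\]
\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{sec:upper} and~\ref{sec:lower}. One should think of $\Delta$ as the spacing of the singular values at rank $k$. Then \eqref{defK} reads as follows: \emph{$K$ is the number of copies of $Z$ one has to average in order to make the sample mean as small as the spacing.} The restriction in (3) says that the $k$th largest $X_{it}^2$ dominates the width $\sqrt{np}$ of the Mar\v cenko--Pastur part of the spectrum.

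Taking $k$ of order $p$, we obtain the phase diagram of the bulk.

\begin{corollary}[Bulk eigenvectors]\label{cor:bulk}
Assume $(Z)$, $(\sigma)$ and $p=n^{\beta+o(1)}$ with $\beta\in(0,1]$. An eigenvector chosen uniformly from $\bv_1,\dots,\bv_p$ has localization length $n^\theta$, where
\[
\theta=\begin{cases}(\alpha\beta-1)_+/(\alpha-1),&\alpha\in(1,2),\\ \min\{\beta,\,(2\beta+1-4/\alpha)_+\},&\alpha\in(2,4).\end{cases}
\]
\end{corollary}
\begin{proof}
Finitely many blocks with $k$ of order $p$ cover all but an arbitrarily small fraction of the ranks. If $\alpha<2$, apply (2). If $\alpha>2$ and $\beta<4/\alpha-1$, apply (3). In the remaining case $K\approx p$, so the second relation in \eqref{loclen} is trivial and (1) suffices.
\end{proof}

For example, let $\alpha=3/2$ and $p=n^{5/6}$. Typical principal components up to rank $n^{11/15}$ involve $n^{o(1)}$ assets. Beyond this rank the number grows like $k^5$, and in the bulk it is $p^{3/5+o(1)}$.

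\begin{remark}
The theorem identifies exponents, and it does so for most ranks in a block rather than for each rank. For $\alpha>2$ and ranks between $(np)^{1-\alpha/4-o(1)}$ and $p^{1-o(1)}$ we prove only (1). We do not treat $\alpha\le1$ or $\alpha=2$. The symmetric density and the lower bound on $\sigma$ are not needed for the fixed ranks studied in \cite{HM19}.
\end{remark}

Part (1) is a consequence of a general inequality, which needs no moment conditions and no knowledge of the limiting spectral distribution.

\begin{theorem}[Small spacings force delocalization]\label{thm:spacing}
Let $\bH$ be a real symmetric $N\times N$ matrix with independent entries on and above the diagonal, the off-diagonal ones being symmetrically distributed. Let $L>0$ and $\rho\ge1/N$. Assume one of the following:
\begin{itemize}
\item[(a)] $\P(L\le|H_{ij}|\le2L)\ge\rho$ for all $i\ne j$.
\item[(b)] $\bH$ is the linearization of a matrix all of whose entries satisfy this inequality. In this case only positive eigenvalues are counted below.
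\end{itemize}
Fix $\delta\in(0,1)$ and $C_0>0$, and let $0<\bar\Delta\le N^{-2\delta}L\rho$. Call an eigenvalue $\mu$ \emph{regular} if $|\mu|\le N^{C_0}\bar\Delta$ and $[\mu-j\bar\Delta,\mu+j\bar\Delta]$ contains at least $j$ eigenvalues for each $j\in\{N^\delta,N^{2\delta},\dots\}$ with $j<N^{2\delta}/\rho$. Then, for $N\ge N_0(\delta,C_0)$ and with probability at least $1-\exp(-N^{\delta/3})$, every unit eigenvector $\bv$ with a regular eigenvalue satisfies
\[
\|\bv\|_\infty^2\le C N^\delta\,\frac{\bar\Delta^2}{L^2\rho}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:spacing}. Most eigenvalues are regular for a trivial reason. Suppose that all but $R$ of them lie in a subinterval of $[-N^{C_0}\bar\Delta,N^{C_0}\bar\Delta]$ of length $\ell$. Cut it into pieces of length $j\bar\Delta$. A piece containing an eigenvalue which violates the condition for $j$ contains fewer than $j$ eigenvalues. Summing over the boundedly many $j$, we get
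\begin{equation}\label{pigeon}
\#\{\text{non-regular eigenvalues}\}\le R+C_\delta\big(\ell/\bar\Delta+N^{2\delta}/\rho\big).
\end{equation}

\section{Two related models}\label{sec:related}

The next result answers the question of Monthus \cite{Mo16} for the tail of the spectrum: the delocalized states there are neither ergodic nor multifractal.

\begin{theorem}[L\'evy matrices]\label{thm:levy}
Let $\bH$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are iid and satisfy $(Z)$ with $\alpha\in(1,2)$. Let $k\le n^{1-\delta_0}$ for some $\delta_0>0$, and let $J$ be uniform on $\{k,\dots,2k-1\}$. Then $\bv_J(\bH)$ has localization length $\max\{1,(k^{\alpha+1}/n^2)^{1/(\alpha-1)}\}$.
\end{theorem}

This length starts to grow at rank $n^{2/(\alpha+1)}$, earlier than the rank $n^{3/(\alpha+2)}$ predicted in \cite{Mo16}.

The \emph{Rosenzweig--Porter model} is $\bH=\diag(d_1,\dots,d_n)+\W$. The $d_i$ are iid with a fixed bounded density. The matrix $\W$ is independent of them, symmetric, and has zero diagonal. Its entries above the diagonal are iid copies of a symmetric integrable random variable $W$, whose law may depend on $n$ in any way. Define
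\[
\Phi(y)=n\,\E\big[\min(W^2/y,|W|)\big],\qquad K(t)=\inf\{x\ge1:\Phi(x/n)\le t\}.
\]
The function $\Phi$ is continuous and non-increasing.

\begin{theorem}[Rosenzweig--Porter matrices]\label{thm:rp}
Assume $\Phi(1)\le n^{-\delta_0}$ for some $\delta_0>0$, and let $J$ be uniform on $\{1,\dots,n\}$. For every $\eps\in(0,\delta_0)$ the eigenvector $\bv_J=\bv_J(\bH)$ satisfies
\[
\|\bv_J\|_\infty^2\prec\frac1{K(n^\eps)},\qquad\text{and}\qquad\sum_i\min(v_J(i)^2,u_n)\stp0\quad\text{whenever }u_nK(n^{-\eps})\to0 .
\]
In particular, if $\log K(n^{\pm\eps})/\log n\to D$ as first $n\to\infty$ and then $\eps\downarrow0$, then $\bv_J$ has localization length $n^D$.
\end{theorem}

Kutlin and Khaymovich \cite{KK} argued by the cavity method that no such model is multifractal. Theorem~\ref{thm:rp} proves this whenever $\Phi(1)$ is polynomially small and the equation $\Phi(y)=1$ determines the exponent of $y$ in the above sense.

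In the L\'evy--Rosenzweig--Porter model one has $\P(|W|>x)=\min(1,n^{-\gamma}x^{-\alpha})$. Let $1<\gamma<\alpha<2$. Then $\Phi(y)$ is of order $n^{1-\gamma}y^{1-\alpha}$ for $y\ge n^{-\gamma/\alpha}$, and therefore
\[
D=\frac{\alpha-\gamma}{\alpha-1}.
\]
This confirms the support dimension predicted by Biroli and Tarzia \cite{BT}, whose extreme value heuristic also suggests the form of \eqref{defK}. For typical eigenvectors it rules out their value $2-2\gamma/\alpha$ for the dimension of order $\infty$, as well as the vanishing dimensions predicted in \cite{Mo17}.

\section{Proof of Theorem~\ref{thm:spacing}}\label{sec:spacing}

Bounding eigenvectors through the eigenvalues of minors, and descending through the spectral scales, are ideas of Erd\H os, Schlein and Yau \cite{ESY}. Lower bounds for heavy-tailed quadratic forms play a similar role in \cite{ALY}.

\begin{lemma}\label{lem:ball}
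Let $h$ have at most $N$ independent symmetric coordinates with $\P(L\le|h_j|\le2L)\ge\rho$. Let $\A$ be deterministic and positive semidefinite with
\begin{equation}\label{hyp}
\tr\A\ge1/20,\qquad\|\A\|\le N^{-\delta},\qquad\max_jA_{jj}\le\rho N^{-\delta}.
\end{equation}
Then $\P(h'\A h\le cL^2\rho)\le CN\exp(-cN^{\delta/2})$ for large $N$.
\end{lemma}
\begin{proof}
By independent thinning we obtain a set $\mathcal J\subset\{j:L\le|h_j|\le2L\}$ which contains each index independently with probability $\rho$ and is independent of the signs of $h$. Let $b_j$ be the columns of $\A^{1/2}$. By Chernoff's bound, $\sum_{j\in\mathcal J}\|b_j\|^2\ge\rho/40$ outside an event of probability $\exp(-cN^\delta)$.

The matrix Chernoff bound \cite{Tr12} states the following. If independent positive semidefinite $N\times N$ matrices, and the expectation of their sum, all have norm at most $R$, then the norm of the sum exceeds $xR$ with probability at most $N(\mathrm e/x)^x$, for $x\ge\mathrm e$. We take $R=\rho N^{-\delta}$ and $x=N^{\delta/2}$. Hence we may assume $\|\sum_{j\in\mathcal J}b_jb_j'\|\le\rho N^{-\delta/2}$.

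Now condition on everything except the signs of $h_j$, $j\in\mathcal J$. Then $\|\sum_jh_jb_j\|$ is a convex function of these signs. Its Lipschitz constant is at most $2L\sqrt\rho\,N^{-\delta/4}$ and its second moment is at least $L^2\rho/40$. By Talagrand's inequality \cite{Ta}, a convex $1$-Lipschitz function of independent signs deviates from its median by more than $x$ with probability at most $4\mathrm e^{-x^2/16}$. So the median is at least $cL\sqrt\rho$, and the claim follows.
\end{proof}

By scaling we may assume $\bar\Delta=1$. Put $\eta_m=N^{m\delta}$ and let $m_0$ be the smallest $m$ with $\eta_m\ge N^{2\delta}/\rho$. Then $2\le m_0\le3+1/\delta$. For a set $U$ of indices, let $\bH^U$ be the minor without these indices. For an integer $E$ with $|E|\le N^{C_0}+1$, put $\A^U(\eta)=\Im(\bH^U-E-\ii\eta)^{-1}$.

For $i\notin U$, let $h$ be the off-diagonal part of the $i$th row of $\bH^U$. In case (b) we keep only the coordinates in the block which does not contain $i$, since the others vanish. Let $\A$ be the restriction of $\A^{U\cup\{i\}}(\eta_m)$ to the coordinates of $h$. Schur's complement formula gives
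\begin{equation}\label{schur}
A^U_{ii}(\eta_m)\le(h'\A h)^{-1}.
\end{equation}
Since $h$ and $\A$ are independent, Lemma~\ref{lem:ball} and a union bound yield an event of probability at least $1-\exp(-N^{\delta/3})$ on which \eqref{hyp} implies $h'\A h\ge cL^2\rho$, for all $E$, all $i$, all $m\le m_0$ and all $|U|\le m_0$. We work on this event.

Let $\mu$ be regular and $|E-\mu|\le1$. We show by downward induction on $m\le m_0$ that
\begin{equation}\label{ind}
\max_iA^U_{ii}(\eta_m)\le\rho N^{-2\delta}\qquad\text{whenever }|U|\le m-1 .
\end{equation}
For $m=m_0$ this follows from $\|\A^U(\eta)\|\le1/\eta$. Assume \eqref{ind} for $m+1$, and let $|U|\le m-1$ and $i\notin U$. We check \eqref{hyp}. Clearly $\|\A\|\le1/\eta_m\le N^{-\delta}$. The function $\eta\mapsto\eta A_{jj}^{U\cup\{i\}}(\eta)$ is non-decreasing, so $A_{jj}\le N^\delta\rho N^{-2\delta}$. By interlacing, $\bH^{U\cup\{i\}}$ has at least $\eta_m-m_0\ge\eta_m/2$ eigenvalues within distance $2\eta_m$ of $E$. Each contributes at least $1/(10\eta_m)$ to $\tr\A$; in case (b) we use that its eigenvector has half of its mass in each block. Thus \eqref{hyp} holds. Since $L\rho\ge N^{2\delta}$, \eqref{schur} gives
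\[
A^U_{ii}(\eta_m)\le\frac C{L^2\rho}\le C\rho N^{-4\delta}.
\]
This proves \eqref{ind}. The first of these inequalities, with $m=1$ and $U=\emptyset$, proves the theorem, because $v(i)^2\le2\eta_1A^{\emptyset}_{ii}(\eta_1)$.\qed

\section{Proof of Theorem~\ref{thm:main}, part (1)}\label{sec:upper}

In this section and the next we condition on the volatility. So $(\sigma_{it})$ is a deterministic array in $[M^{-1},M]$, and for $\alpha>2$ it satisfies $\max_i|\sum_t(\sigma_{it}^2-\E[\sigma^2])|\le n^{2/\alpha+o(1)}$. The entries of $\X$ are then independent and symmetric. Passing to subsequences, we may assume that $\log k/\log n$ and $\log p/\log n$ converge.

Put $c_n^*=0$ for $\alpha<2$ and $c_n^*=n\E[\sigma^2]\E[Z^2]$ for $\alpha>2$. We always have $a\ge n^{1/\alpha}$ and $K\le Ck$. Indeed, for $\alpha<2$,
\[
a=(np/k)^{1/\alpha}\ge\sqrt n,\qquad a/(\sqrt2k)\le\Delta\le a/k,\qquad a/k\ge k^{1/\alpha-1},
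\]
while for $\alpha>2$ the bound follows from $a^2\ge\sqrt{np}$ and $k\le p\le n$.

Let $B$ be a threshold with $n^c\le B\le n^C$. We call an entry \emph{large} if its modulus exceeds $B$, and write $\X=\X_0+\W$, where $\X_0$ consists of the large entries. Let $T$ be the set of columns containing a large entry. The matrix $\W_T$ is obtained from $\W$ by setting the columns outside $T$ to zero. Put $d_B=1+nB^{-\alpha}$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item[(a)] The number of large entries is $\prec npB^{-\alpha}$. The number in each row and column is $\prec d_B$.
\item[(b)] If $\alpha<r\le2$, the operator norm on $\ell^r$ of the linearization of $\W$ is $\prec Bd_B^{1/r}$.
\item[(c)] Let $\alpha>2$ and $\bC=\E[\W\W']=\diag(c_1,\dots,c_p)$. Then
\[
\|\W\W'-\bC\|\prec\sqrt{np}+B^2\sqrt{d_B},\qquad\|\W_T\|^2\prec B^2+p\,d_B .
\]
Moreover $|c_n^*-c_i-e_i|\prec n^{2/\alpha}$ for certain numbers $e_i\approx nB^{2-\alpha}$.
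\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the inequalities of Markov and Chernoff. For the rest we use the following inequality \cite{Tr16} for independent centered symmetric $N\times N$ matrices:
\begin{equation}\label{ros}
\E\Big\|\sum_t\Y_t\Big\|\le C\log(2N)\Big(\Big\|\sum_t\E[\Y_t^2]\Big\|^{1/2}+\big(\E\max_t\|\Y_t\|^2\big)^{1/2}\Big).
\end{equation}
In particular, given the moduli of its entries, a matrix with independent random signs has expected norm at most $C\log n$ times the largest Euclidean norm of a row or column.

(b) Split $\W$ into $O(\log n)$ matrices $\W_L$, $L=1,2,4,\dots$, which contain the entries with modulus in $(L/2,L]$, or in $[0,1]$ if $L=1$. Each row and column of $\W_L$ has $\prec d_L$ non-zero entries. So its linearization has norm $\prec Ld_L$ on $\ell^1$ and $\prec L\sqrt{d_L}$ on $\ell^2$. By the Riesz--Thorin theorem its norm on $\ell^r$ is $\prec Ld_L^{1/r}\le CBd_B^{1/r}$, where we used $r>\alpha$.

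(c) Apply \eqref{ros} to $w_tw_t'-\E[w_tw_t']$, where $w_t$ are the columns of $\W$. Bernstein's inequality gives $\E\max_t\|w_t\|^4\prec(p+B^2)^2$. The matrix $\E[\|w_t\|^2w_tw_t']$ is diagonal with entries $\prec p+B^{4-\alpha}$. This proves the first bound.

In the sum $\sum_{t\in T}W_{it}^2$, only columns with a large entry outside row $i$ contribute. These columns are determined independently of row $i$, and their number is $\prec pd_B$. By Bernstein's inequality the sum is $\prec B^2+pd_B$. The columns of $\W_T$ obey the same bound, and $T$ depends only on the moduli. This proves the second bound.

Finally, take $e_i=\sum_t\E[X_{it}^2\1(|X_{it}|>B)]$ and use Karamata's theorem.
\end{proof}

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[(a)] We have $|\lambda_J-c_n^*|\prec a^2$. For every $\delta>0$, whp all but $o(k)$ singular values of $\X$ lie within distance $n^\delta k\Delta$ of $\sqrt{c_n^*}$.
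\item[(b)] Let $k\le n^{1-\delta_0}$, $a=(np/k)^{1/\alpha}$ and $B=an^{-\delta}$ with $0<\delta<\delta_0/8$. Then $a\prec s_J(\X_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $B=an^\eps$. By Lemma~\ref{lem:trunc}, $\X_0$ has rank $R\prec kn^{-\eps}$, and $\|\W\W'-c_n^*\I\|\prec B^2$. For $R<l\le p-R$ we have $s_{l+R}(\W)\le s_l(\X)\le s_{l-R}(\W)$. For all these $l$ we obtain $|\lambda_l-c_n^*|\prec n^{2\eps}a^2$, and hence $|s_l(\X)-\sqrt{c_n^*}|\prec n^{2\eps}k\Delta$. As $\eps$ is arbitrary, (a) follows.

(b) Let $0<\eps<\delta$. Say that column $t$ \emph{marks} row $i$ if $X_{it}$ is its only large entry and $|X_{it}|>an^{-\eps}$. If $R$ rows are marked, then $s_R(\X_0)\ge an^{-\eps}$. A given column contains a large entry with probability $o(1)$, because $pB^{-\alpha}=(k/n)n^{\alpha\delta}$. As $\alpha>1$, the expected number of columns marking a given row is therefore at least $2kn^\eps/p$ for large $n$. So
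\[
\E[R]\ge p\big(1-\exp(-2kn^\eps/p)\big).
\]
The right-hand side tends to infinity and is at least $(1-o(1))(2k-1)$. The columns are independent and each marks at most one row. Hence the indicators of the marked rows are pairwise negatively correlated, and $\operatorname{var}(R)\le\E[R]$. Chebyshev's inequality gives $\P(J\le R)\to1$.
\end{proof}

We now prove part (1). It is trivial if $K\approx1$, so let $K\ge n^c$. For small $\delta>0$ we apply Theorem~\ref{thm:spacing}(b) with $N=n+p$, $\bar\Delta=n^{2\delta}\Delta$ and $C_0=6$.

If $\alpha>2$, we take a large constant $L$ and a constant $\rho>0$. If $\alpha<2$, we take $L=(n^{5\delta}\Delta)^{-1/(\alpha-1)}$. By $(Z)$ we can then choose $\rho\approx L^{-\alpha}$, so that $L\rho\approx n^{5\delta}\Delta$ and $1/\rho\prec Kn^{-5\delta}$.

In both cases $\bar\Delta\le N^{-2\delta}L\rho$ and $N^{2\delta}/\rho=o(k)$. By \eqref{pigeon} and Lemma~\ref{lem:loc}(a), $s_J(\X)$ is regular whp. Therefore
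\[
\|\bv_J\|_\infty^2\prec n^{5\delta}\Delta^2/(L^2\rho)\prec n^{C\delta}K^{-1}.
\]
Since $\delta$ is arbitrarily small, part (1) follows.\qed

\section{Proof of Theorem~\ref{thm:main}, parts (2) and (3)}\label{sec:lower}

Proofs of localization usually average the resolvent over a diagonal entry. The linearization has zero diagonal, and it does not depend monotonically on an off-diagonal entry. The next lemma is a substitute. We write $\bP=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:two}
Let $\M$ be a complex symmetric $2\times2$ matrix such that $\boldsymbol\Gamma=\Im\M$ is positive semidefinite and $\G(x)=(x\bP-\M)^{-1}$ exists for all real $x$. Put $\A(x)=\Im\G(x)$ and $\gamma=\tr\boldsymbol\Gamma$. Then $\int|A_{12}(x)|\,dx\le\pi$. For all $u,\tau>0$ the set
\[
\mathcal S=\big\{x:\ |A_{12}(x)|\ge u,\ |A_{12}(x)|\ge\tau\tr\A(x)\big\}
\]
has Lebesgue measure at most $64\,\tau^{-1}\sqrt{\gamma/u}$.
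\end{lemma}
\begin{proof}
The quadratic polynomial $\det(x\bP-\M)$ has non-real zeros $x_1,x_2$. Its logarithmic derivative is
\[
2G_{12}(x)=(x-x_1)^{-1}+(x-x_2)^{-1}.
\]
This gives the first claim. Since $\A=\G\boldsymbol\Gamma\G^*$ is positive semidefinite, $\mathcal S$ is empty for $\tau>1$. If $\tau\le1$ and $\gamma u\ge1$, the second claim follows from the first. So let $\gamma u<1$.

Put $\Y_x=\G(x)\boldsymbol\Gamma^{1/2}$, and consider the Hermitian form $[\Y,\tilde\Y]=\tr(\Y^*\bP\tilde\Y)$ on the four-dimensional space $\mathbb C^{2\times2}$. We have $[\Y_x,\Y_x]=2A_{12}(x)$ and $\|\Y_x\|_F^2=\tr\A(x)$, which is at least $u$ on $\mathcal S$. Multiply the identity
\[
\G(y)-\G(x)^*=\G(x)^*\big((x-y)\bP+2\ii\boldsymbol\Gamma\big)\G(y)
\]
by $\boldsymbol\Gamma^{1/2}$ on both sides and take traces. For $x,y\in\mathcal S$ we obtain
\[
|x-y|\,\big|[\Y_x,\Y_y]\big|\le\sqrt\gamma\,(\|\Y_x\|_F+\|\Y_y\|_F)+2\gamma\|\Y_x\|_F\|\Y_y\|_F\le4\sqrt{\gamma/u}\,\|\Y_x\|_F\|\Y_y\|_F .
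\]
Suppose that $\mathcal S$ contains five points with mutual distances larger than $8\tau^{-1}\sqrt{\gamma/u}$. Consider the Gram matrix of the five $\Y_x/\|\Y_x\|_F$ with respect to $[\cdot,\cdot]$. Its diagonal entries have modulus at least $2\tau$, and the other entries have modulus less than $\tau/2$. So it is invertible, which is impossible in dimension four. Hence $\mathcal S$ is covered by four intervals of length $16\tau^{-1}\sqrt{\gamma/u}$.
\end{proof}

From now on $\bH$ is the linearization of $\X$ or a principal submatrix of it. For a small $\delta>0$ we set
\[
B=an^{-\delta},\qquad\tau=n^{-7\delta}.
\]
Note that $a=(np/k)^{1/\alpha}$ in both (2) and (3). Let $\boldsymbol\Theta$ be a deterministic diagonal matrix with $\Im\boldsymbol\Theta\ge0$, such that all principal submatrices of $\bH-\boldsymbol\Theta$ are invertible for all values of the entries. Put $\A=\Im(\bH-\boldsymbol\Theta)^{-1}$. A superscript $(ij)$ indicates that the indices $i,j$ have been removed, and $h_i,h_j$ denote the rows $i,j$ of $\bH$ without these two coordinates. Define
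\begin{align*}
\gamma_{ij}&=\Im(\Theta_{ii}+\Theta_{jj})+h_i'\A^{(ij)}h_i+h_j'\A^{(ij)}h_j,\\
\xi_{ij}&=a^{-1}|H_{ij}A_{ij}|\ \1\big(|H_{ij}|>B,\ a^{-1}|H_{ij}A_{ij}|\ge\tau(A_{ii}+A_{jj})\big).
\end{align*}
Then $\gamma_{ij}$ does not depend on $H_{ij}$, and every large entry satisfies
\begin{equation}\label{split}
a^{-1}|H_{ij}A_{ij}|\le\xi_{ij}+\tau(A_{ii}+A_{jj}).
\end{equation}
Let $\E_{ij}$ and $\P_{ij}$ denote integration over $H_{ij}=H_{ji}$ alone.

\begin{lemma}\label{lem:avg}
For fixed $s\in(1/2,1)$ there are numbers $b_n\prec n^{12\delta}a^{-\alpha-1}$, not depending on $\boldsymbol\Theta,i,j$ or the submatrix, such that for all $u>0$,
\[
\E_{ij}[\xi_{ij}]\le b_n,\qquad\E_{ij}[\min(\xi_{ij},u)]\le b_n\sqrt{\gamma_{ij}u},\qquad\E_{ij}[\xi_{ij}^s]\le b_n\gamma_{ij}^{1-s}.
\]
\end{lemma}
\begin{proof}
By Schur's formula, the $\{i,j\}$-block of $(\bH-\boldsymbol\Theta)^{-1}$ has the form in Lemma~\ref{lem:two}, with $x=H_{ij}$ and $\gamma=\gamma_{ij}$. Let $L=2^mB$, $m\ge0$, and $g=2L/a\le2^{m+1}$. For $L\le|x|\le2L$ the density of $H_{ij}$ is at most $C_\eps L^{-\alpha-1+\eps}$. In this range $\xi_{ij}\le g|A_{ij}|$, and $\xi_{ij}>0$ implies $|A_{ij}|\ge(\tau/g)(A_{ii}+A_{jj})$. By Lemma~\ref{lem:two}, the integral of $\xi_{ij}$ over this range is at most $\pi g$, and the part of it where $\xi_{ij}\ge u$ has measure at most $64g^{3/2}\tau^{-1}\sqrt{\gamma/u}$. We can sum over $m$, because $\alpha+1>3/2$. This gives
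\[
\E_{ij}[\xi_{ij}]\le b,\qquad\P_{ij}(\xi_{ij}\ge u)\le b\min\big(1/u,\sqrt{\gamma/u}\big),
\]
with a number $b\prec\tau^{-1}B^{-\alpha-1}$. Integration over $u$ finishes the proof.
\end{proof}

We will integrate over the real part $E$ of the spectral parameter $z=E+\ii\eta$. Since eigenvalues might cluster, we use the weight
\[
\nu(E)=1+\#\{l:\ k\le l<2k,\ |\mu_l-E|\le\eta\}.
\]
Here $\mu_l=\lambda_l(\bH)$ if $\alpha<2$ and $\mu_l=\lambda_l(\bS)$ if $\alpha>2$; indices exceeding the dimension are omitted. In both cases the removal of a row and a column of $\X$ gives $\mu_{l+2}\le\mu_l^{(ij)}\le\mu_l$. Hence, for any interval $I$,
\begin{equation}\label{weight}
\nu\le\nu^{(ij)}+2\le3\nu^{(ij)},\qquad\int_I\nu^{(ij)}(E)\,dE\le|I|+2k\eta .
\end{equation}
The second bound also holds for $\nu$. This use of interlacing is borrowed from \cite{CGK}.

\subsection*{The case $\alpha\in(1,2)$}

It suffices to show
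\begin{equation}\label{goal}
\|\bv_J\|_\alpha\prec K^{1/\alpha-1/2}.
\end{equation}
Indeed, $\sum_i\min(v(i)^2,u)\le u^{1-\alpha/2}\|\bv\|_\alpha^\alpha$, so \eqref{goal} and part (1) give \eqref{loclen}. For $q\in[\alpha,2]$, the upper bound in \eqref{norms} follows by interpolation and the lower bound from $1\le\|\bv\|_q^q\|\bv\|_\infty^{2-q}$.

If $k\approx n$, then $K\approx p$ and \eqref{goal} is trivial. So let $k\le n^{1-\delta_0}$ for some $\delta_0>0$. We bound a fractional moment of the imaginary part of the resolvent, as Bordenave and Guionnet \cite{BG} did to prove localization for $\alpha<2/3$; see also \cite{AM}.

Fix $r\in(\alpha,2)$ and put $s=r/2$ and $\omega=2/\alpha-2/r$. Let $\delta<\min(\delta_0/8,\omega/2)$ and $\delta'=\delta(1-\alpha/r)/2$. Define
\[
\Gamma=\Delta^{-1/(r-1)},\qquad\eta=\min(\Delta,\Gamma)\le1,\qquad I=[an^{-\delta'},an^\delta].
\]
We take $\boldsymbol\Theta=z\I$ with $E\in I$, and study $F(E)=\sum_iA_{ii}^s$. Below, constants $C$ in exponents depend only on $\alpha$.

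Let $\tilde\W$ be $\bH$ with its large entries set to zero. Let $\Omega$ be the event that $\tilde\W$ has norm at most $an^{-\delta'}/16$ on $\ell^r$ and that each row of $\bH$ has at most $n^{2\delta}$ large entries. Then $\Omega\subset\Omega^{(ij)}$, and $\Omega$ holds whp by Lemma~\ref{lem:trunc}.

\emph{Step 1: reduction to the large entries.} Let $g_i$ be the $i$th row of $\sqrt\eta\,(\bH-z)^{-1}$. Then $\langle g_i,g_j\rangle=A_{ij}$ and $\sum_jH_{ij}g_j=zg_i+\sqrt\eta\,\mathbf e_i$, where $\mathbf e_i$ is the $i$th basis vector. Taking the inner product with $g_i$ and using \eqref{split}, we get
\[
EA_{ii}\le\sqrt\eta\,\|g_i\|+\Big\|\sum_j\tilde W_{ij}g_j\Big\|\,\|g_i\|+a\sum_{j:|H_{ij}|>B}\big(\xi_{ij}+\tau(A_{ii}+A_{jj})\big).
\]
A bound for a real matrix on $\ell^r$ remains valid for sequences with values in a Euclidean space: apply it to the real inner products with a standard Gaussian vector and take expectations. We raise the last display to the power $s$, sum over $i$ and use the Cauchy--Schwarz inequality. On $\Omega$ this gives
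\[
E^sF\le(2n\eta^sF)^{1/2}+\tfrac14E^sF+2n^{2\delta}(a\tau)^sF+a^s\sum_{i,j}\xi_{ij}^s .
\]
The first term on the right is at most $E^sF/4+2n\eta^sE^{-s}$. For large $n$ the third term is at most $E^sF/4$, and $E^{2s}\ge B^r\ge2n$. Therefore
\begin{equation}\label{Fbound}
F\le4\eta^s+4n^\delta\sum_{i,j}\xi_{ij}^s\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: a closed inequality.} Let $1<q<\alpha$. For fixed vectors $g_l$, averaging first over the signs gives
\[
\E\Big\|\sum_lH_{il}g_l\Big\|^q\le\E\Big(\sum_lH_{il}^2\|g_l\|^2\Big)^{q/2}\le C_q\sum_l\|g_l\|^q\le C_q\,n^{1-q/r}\Big(\sum_l\|g_l\|^r\Big)^{q/r}.
\]
We have $h_i'\A^{(ij)}h_i=\|\sum_{l\ne i,j}H_{il}g_l^{(ij)}\|^2$ and $2(1-s)<1<q$. Taking $q$ close to $\alpha$, we conclude that
\begin{equation}\label{gammabound}
\E\big[\gamma_{ij}^{1-s}\,\big|\,\bH^{(ij)}\big]\le C\eta^{1-s}+Cn^\omega\big(F^{(ij)}\big)^{(1-s)/s}.
\end{equation}
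Let $\mathfrak m$ be the maximum of $a^{-1}\E[\1_\Omega\int_I\nu F\,dE]$ over all principal submatrices with deterministic index sets. It is finite. Multiply \eqref{Fbound} by $\1_\Omega\nu$. In the term with $\xi_{ij}$, replace this factor by the larger one $3\,\1_{\Omega^{(ij)}}\nu^{(ij)}$, which depends only on $\bH^{(ij)}$. Then apply Lemma~\ref{lem:avg}, \eqref{gammabound} and H\"older's inequality. At most $2np$ pairs contribute, $np\,a^{-\alpha-1}=k/a\le\Delta^{-1}$, and $|I|+2k\eta\le3an^\delta$. We obtain
\[
\mathfrak m\prec n^{C\delta+\omega}\Big(\eta^s+\Delta^{-1}\eta^{1-s}+\Delta^{-1}\mathfrak m^{(1-s)/s}\Big).
\]
Now $\eta\le\Gamma$ and $\Delta^{-1}=\Gamma^{2s-1}$. So $x=\mathfrak m/\Gamma^s$ satisfies $x\prec n^{C\delta+\omega}(1+x^{(1-s)/s})$. Since $(1-s)/s\le(2-\alpha)/\alpha<1$, it follows that
\[
\mathfrak m\prec n^{C(\delta+\omega)}\Gamma^s .
\]

\emph{Step 3: conclusion.} By Lemma~\ref{lem:loc} and Lemma~\ref{lem:trunc}(b) with $r=2$, we have $s_J=s_J(\X)\approx a$. So the event $\Omega'=\Omega\cap\{[s_J-\eta,s_J+\eta]\subset I\}$ holds whp. If $|E-s_l|\le\eta$, then $v_l(i)^2\le4\eta A_{ii}$, and hence $\|\bv_l\|_r^r\le(4\eta)^sF(E)$. Averaging over these $E$ and over $l$, we find
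\[
\E\big[\1_{\Omega'}\|\bv_J\|_r^r\big]\le\frac{(4\eta)^sa\,\mathfrak m}{2k\eta}\prec n^{C(\delta+\omega)}(\Gamma/\eta)^{1-s}\le n^{C(\delta+\omega)}K^{1-s},
\]
because $\Gamma/\eta=\max(1,\Delta^{-r/(r-1)})\le K$. Consequently
\[
\|\bv_J\|_\alpha\le n^{\omega/2}\|\bv_J\|_r\prec n^{C(\delta+\omega)}K^{1/\alpha-1/2}.
\]
Both $\omega$ and $\delta$ are arbitrarily small, so \eqref{goal} holds.\qed

\subsection*{The case $\alpha\in(2,4)$}

The assumption on $k$ gives $k\le n^{1-\delta_0}$ and $a^2\ge n^{\delta_0/2}\sqrt{np}$. Let $\delta<\delta_0/12$, so that $B^2\ge n^{4\delta}\sqrt{np}$. Put $\kappa=2-\alpha/2\in(0,1)$. As $d_B\le2n^{\alpha\delta}$, Lemma~\ref{lem:trunc}(c) yields
\begin{equation}\label{small}
\|\W\W'-\bC\|\prec n^{-\kappa\delta}a^2,\qquad\|\W_T\|\prec B .
\end{equation}
Let $U$ be uniform on $[-1,1]$ and independent of everything else. Define
\[
\eta=\min\big(a^2/k,\sqrt{n+a^2}\big)=\sqrt{(n+a^2)/K},\qquad E_*=\lambda_J+\eta U .
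\]
These quantities do not depend on $\delta$. Note that $\eta\sqrt p\le2aB$.

\emph{Step 1: the position of $E_*$.} We claim that, for small $\delta$, there is a deterministic $\Lambda\in[a^2,a^2n^{2\delta}]$ with
\begin{equation}\label{Lambda}
E_*-c_i\approx\Lambda,\qquad i=1,\dots,p.
\end{equation}
If $k\approx p$, then $a\approx n^{1/\alpha}$, and Lemma~\ref{lem:trunc}(c) gives $c_n^*-c_i\approx a^2n^{(\alpha-2)\delta}=:\Lambda$. Since $|E_*-c_n^*|\prec a^2$, the claim follows.

Otherwise $k\le pn^{-c}$. For small $\delta$, Lemma~\ref{lem:trunc}(c) then gives $|c_n^*-c_i|\prec B^2$. For every vector $\bv$,
\[
\|\X'\bv\|^2=\|\W'\bv\|^2-\|\W_T'\bv\|^2+\|(\X_0+\W_T)'\bv\|^2\ge\|\W'\bv\|^2-2\|\W_T'\bv\|^2+\tfrac12\|\X_0'\bv\|^2 .
\]
By the min-max principle, \eqref{small} and Lemma~\ref{lem:loc}, we get $\lambda_J-c_n^*\approx a^2$. So \eqref{Lambda} holds with $\Lambda=a^2$.

\emph{Step 2: reduction to the large entries.} We take $\boldsymbol\Theta=\diag((z/a)\I_p,a\I_n)$. It is admissible, since the Schur complement of the lower block of $\bH-\boldsymbol\Theta$ is $(\bS-z)/a$, and similarly for submatrices. Put
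\[
\V=\eta(\bS-z)^{-1},\qquad\Y=a^{-1}\X'\V,\qquad w(E)=\|\V\|_F^2=\sum_l\frac{\eta^2}{|\lambda_l-z|^2}.
\]
The first $p$ columns of $(\bH-\boldsymbol\Theta)^{-1}$ form the matrix $(a/\eta)\binom{\V}{\Y}$. Hence $(\eta/a)\A$ is the Gram matrix of the rows $V_i$ of $\V$ and $Y_t$ of $\Y$. We index the pairs in Lemma~\ref{lem:avg} by $(i,t)$ and write $\zeta_{it}=(\eta/a)\xi_{it}$.

In this step $E=E_*$, so that $w\ge1/2$ and $v_J(i)^2\le2\|V_i\|^2$. Let $\Y_T$ be $\Y$ with the rows outside $T$ set to zero. Then $a\Y_T=(\X_0+\W_T)'\V$. From $(\bS-z)\V=\eta\I$ we obtain
\begin{align*}
a^2\|\Y_T\|_F^2&=\tr\big(\V^*(z-\W\W')\V\big)+\eta\tr\V^*+\|\W_T'\V\|_F^2,\\
(z-\bC)\V&=a\X_0\Y+\mathbf R,\qquad\mathbf R=(\W\W'-\bC)\V+\W_T(a\Y_T-\W_T'\V)-\eta\I .
\end{align*}
By \eqref{small}, \eqref{Lambda} and $\eta\sqrt p\le2aB$, the first line gives $a^2\|\Y_T\|_F^2\prec\Lambda w$. It follows that $\|\mathbf R\|_F\prec n^{-\kappa\delta}\Lambda\sqrt w$.

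Take the inner product of the $i$th row of $(z-\bC)\V$ with $V_i$. By \eqref{split} and \eqref{Lambda},
\[
\|V_i\|^2\prec\Lambda^{-1}\|R_i\|\,\|V_i\|+\sum_{t:|X_{it}|>B}\big(\zeta_{it}+\tau(\|V_i\|^2+\|Y_t\|^2)\big),
\]
where $R_i$ is the $i$th row of $\mathbf R$. The terms with $\tau$ add up to $\prec\tau d_B(w+\|\Y_T\|_F^2)\prec n^{-\delta}w$. Hence, for any $u=u_n\in(0,\infty]$,
\begin{equation}\label{mass}
\sum_i\min(\|V_i\|^2,u)\prec n^{-\kappa\delta}w+\sum_{i,t}\min(\zeta_{it},u)\qquad\text{at }E=E_* .
\end{equation}

\emph{Step 3: averaging.} Let $I=\{E:|E-c_n^*|\le a^2n^\delta\}$. By Lemma~\ref{lem:loc}(a), $E_*\in I$ whp. For any non-negative function $Q$ of $\X$ and $E$,
\[
\E[Q(E_*);\,E_*\in I]\le\frac1{2k\eta}\,\E\int_I\nu(E)Q(E)\,dE .
\]
We use \eqref{weight}, $|I|+2k\eta\le4a^2n^\delta$ and the first bound of Lemma~\ref{lem:avg}. They give
\begin{equation}\label{first}
\E\Big[\sum_{i,t}\zeta_{it}(E_*);\,E_*\in I\Big]\le\frac{np}{2k\eta}\cdot12a^2n^\delta\cdot\frac\eta a\,b_n\prec n^{13\delta}.
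\end{equation}
Now \eqref{mass} with $u=\infty$ shows $w(E_*)\prec n^{13\delta}$. As $w(E_*)$ does not depend on $\delta$, we have $w(E_*)\prec1$.

Next we bound $\gamma_{it}$ for $E\in I$. Put $E_1=Cn^\delta(n+a^2)$, with $C\ge1$ so large that $E_1\ge2|E|$ on $I$. Separating the eigenvalues below and above $E_1$, we get
\[
a^2\|\Y\|_F^2=\sum_l\frac{\lambda_l\eta^2}{|\lambda_l-z|^2}\le E_1w+4p .
\]
The same holds after removing row $i$ and column $t$. The entries of $\X$ are centered with bounded variances, so
\[
\E\Big[\frac a\eta\,\gamma_{it}\,\Big|\,\bH^{(it)}\Big]\le1+C\frac{a^2}{\eta^2}\big(\|\Y^{(it)}\|_F^2+w^{(it)}\big)\le Cn^\delta K\big(1+w^{(it)}\big).
\]
The eigenvalue counting functions of $\bS$ and $\bS^{(it)}$ differ by at most $2$, and $\lambda\mapsto\eta^2/|\lambda-z|^2$ has total variation $2$. Hence $w^{(it)}\le w+4$.

We repeat the computation \eqref{first}, this time with the second bound of Lemma~\ref{lem:avg} and with $\1(w\le n^\delta)\le\1(w^{(it)}\le n^\delta+4)$. The result is
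\[
\E\Big[\sum_{i,t}\min(\zeta_{it}(E_*),u);\ E_*\in I,\ w(E_*)\le n^\delta\Big]\prec n^{14\delta}\sqrt{uK}.
\]
Together with \eqref{mass}, this gives
\[
\sum_i\min(v_J(i)^2,u)\prec n^{-\kappa\delta}+n^{14\delta}\sqrt{uK}.
\]
For $u=n^{-\eps}/K$ and $\delta<\eps/30$ the right-hand side is polynomially small. In view of part (1), this proves \eqref{loclen}.\qed

\section{Proof of Theorem~\ref{thm:levy}}

Define $a,\Delta,K$ with $p=n$. The proof for $\alpha<2$ applies with the L\'evy matrix $\bH$ in place of the linearization and $\lambda_l(\bH)$ in place of $s_l(\X)$. We list the changes.

The diagonal entries are $\prec n^{1/\alpha}\le an^{-\delta_0/\alpha}$. So whp none of them is large, and we add this requirement to $\Omega$. They do not affect Lemma~\ref{lem:trunc}(b). In Lemma~\ref{lem:avg} they only change the real part of $\M$.

With $B=an^\eps$, the matrix of large entries has rank $\prec kn^{-\eps}$ and the remainder has norm $\prec B$. This replaces Lemma~\ref{lem:loc}(a). We use case (a) of Theorem~\ref{thm:spacing} instead of case (b).

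For Lemma~\ref{lem:loc}(b), let $B=an^{-\delta}$ and $\eps<\delta$. The number of pairs $i<j$ with $|H_{ij}|>an^{-\eps}$ is binomial with mean at least $kn^\eps$. Given such a pair, the probability that row $i$ or row $j$ contains a further large entry is at most $2n\P(|Z|>B)\to0$. So whp at least $2k$ of these pairs are isolated. Each of them produces an eigenvalue $|H_{ij}|>an^{-\eps}$ of the matrix of large entries. By Weyl's inequality, $a\prec\lambda_J(\bH)$, as required.\qed

\section{Proof of Theorem~\ref{thm:rp}}\label{sec:rp}

The expected number of entries of $\W$ with modulus above $1$ is at most $n\Phi(1)=o(n)$. So is the expected sum of squares of the other entries. By the rank inequality and the Hoffman--Wielandt inequality, the empirical spectral distribution of $\bH$ converges in probability to the law of $d_1$. In particular, $\lambda_J(\bH)$ is tight.

\subsection*{Delocalization}
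We may assume $K(n^\eps)>1$. Then $y=K(n^\eps)/n$ satisfies $\Phi(y)=n^\eps$. The values $|W|>1$ and $|W|\le1/n$ contribute at most $2$ to $\Phi(y)$. Hence there is a dyadic $L\in[1/(2n),1]$ such that $\rho=\P(L\le|W|\le2L)$ satisfies
\[
n\rho\min(L^2/y,L)\ge n^{\eps/2}.
\]
It follows that $\rho\ge L\rho\ge n^{\eps/2-1}$ and $L^2\rho\ge y/n$. Apply Theorem~\ref{thm:spacing}(a) with $\delta<\eps/8$ and $\bar\Delta=n^{2\delta-1}$. By \eqref{pigeon} for the interval $[-n^\delta,n^\delta]$, the eigenvalue $\lambda_J(\bH)$ is regular whp. Thus $\|\bv_J\|_\infty^2\prec n^{5\delta}/(ny)$ for arbitrarily small $\delta$.

\subsection*{Localization}
Let $\eta=1/n$ and $y_0=K(n^{-\eps})/n\in[\eta,1]$, so that $\Phi(y_0)\le n^{-\eps}$. Fix $E\in\mathbb R$. For $\bH$, or any principal submatrix, put $\A=\Im(\bH-E-\ii\eta)^{-1}$. Let $h$ be the off-diagonal part of row $i$. Schur's formula gives
\[
A_{ii}=\frac{\gamma_i}{(d_i-x_i)^2+\gamma_i^2},\qquad\gamma_i=\eta+h'\A^{(i)}h,
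\]
where $x_i$ and $\gamma_i$ do not depend on $d_i$. Put $\hat\gamma_i=\min(1,\max(\gamma_i,y_0))$, and let $\E_i$ denote integration over $d_i$. The density of $d_i$ is bounded, and $A_{ii}\le1$ if $\gamma_i>1$. Therefore
\begin{equation}\label{site}
\E_i[A_{ii}]\le C,\qquad\E_i[\min(A_{ii},u)]\le C\sqrt{u\hat\gamma_i},\quad u>0 .
\end{equation}
Let $\mathfrak m\le1$ be the maximum of $\E\sqrt{\hat\gamma_i}$ over all $i$ and all principal submatrices. Let $y\ge y_0$. We apply Markov's inequality to the signs of $h$, and then \eqref{site} to the minor without $i$:
\begin{align*}
\P(\gamma_i>2y)&\le\sum_{j\ne i}\E\min\big(1,h_j^2A_{jj}^{(i)}/y\big)\le C\sum_{j\ne i}\E\min\Big(h_j^2/y,\ |h_j|\sqrt{\hat\gamma_j^{(i)}/y}\Big)\\
&=\frac Cn\sum_{j\ne i}\E\Big[\sqrt{\hat\gamma_j^{(i)}/y}\ \Phi\Big(\sqrt{y\hat\gamma_j^{(i)}}\Big)\Big]\le Cn^{-\eps}\mathfrak m\,y^{-1/2}.
\end{align*}
Integrating against $y^{-1/2}dy$ over $[y_0,1]$ gives $\mathfrak m\le\sqrt{2y_0}+Cn^{-\eps}\mathfrak m\log n$. Hence $\mathfrak m\le2\sqrt{y_0}$ for large $n$. By \eqref{site}, the variable $Q(E)=\min\{1,\sum_i\min(2\eta A_{ii},u_n)\}$ satisfies
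\[
\E[Q(E)]\le C\sqrt{u_nK(n^{-\eps})}\to0,
\]
uniformly in $E$.

Let $\mathcal N(E)$ be the number of eigenvalues in $[E-\eta,E+\eta]$. Then $\mathcal N\le2\eta\sum_iA_{ii}$ and $\mathcal N\le\mathcal N^{(i)}+1$. As in \cite{CGK}, \eqref{site} gives $\E[\mathcal N]\le C$, also for the minors, and then $\E[\mathcal N^2]\le C$. Finally, $v_l(i)^2\le2\eta A_{ii}$ whenever $|\lambda_l(\bH)-E|\le\eta$. So for every fixed $R$,
\[
\E\Big[\sum_i\min(v_J(i)^2,u_n);\ |\lambda_J(\bH)|\le R\Big]\le\frac12\int_{-R-1}^{R+1}\E[\mathcal NQ]\,dE\le C(R+1)\sup_E\sqrt{\E[Q(E)]}\to0 .
\]
Since $\lambda_J(\bH)$ is tight, the proof is complete.\qed

\end{document}
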